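\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Sharp lower bounds for the periodic maximal Schr\"odinger operator
via the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of the sharp lower bound of Gottlieb Fenves--Tan and
Cen--Gao--Zhang for the Schr\"odinger maximal function on $\T^d$, $d\ge2$.
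In our example the solution peaks at every point of a rectangular grid. This
removes the main step of both earlier proofs, which is to show that the peaks
are separated, and with it the distinction between even and odd dimensions.
The lower bound we obtain holds at every point of the torus. The argument
rests on the Chinese remainder theorem.
\end{abstract}

\section{Introduction}

This note gives a short proof of the following theorem on the exponential sums
\[
    u_\Sigma(x,t)=\sum_{\xi\in\Sigma}e\bigl(x\cdot\xi+t|\xi|^2\bigr),
    \qquad \Sigma\subseteq\Z^d\ \text{finite}.
\]

\begin{thm}\label{thm:main}
Let $d\ge2$ and $R\in\N$. One can find
\begin{itemize}
    \item an integer $N$ and an $R^{\frac{d}{d+2}}$-separated set
    $\Sigma\subseteq\{0,\dots,R\}^d$ with
    $|\Sigma|\asymp N\asymp R^{\frac{2d}{d+2}}$,
    \item an $R^{-1}$-separated set $X\subseteq\T^d$ with $|X|\asymp R^d$,
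    partitioned into translates $X_1,\dots,X_N$ of a single set,
\end{itemize}
such that, for $1\le j\le N$ and all $x\in\Nc_{1/(3R)}(X_j)$,
\begin{equation}\label{eq:main}
    |u_\Sigma(x,j/N)|\ \ge\ \tfrac12|\Sigma|\ \asymp\
    R^{\frac{d}{d+2}}|\Sigma|^{1/2}.
\end{equation}
In fact, \eqref{eq:main} holds on a set $E_j\supseteq\Nc_{1/(3R)}(X_j)$ of
measure $1/N$, and $E_1,\dots,E_N$ partition $\T^d$.
\end{thm}

Without its last sentence, this is the main theorem of Gottlieb Fenves and Tan
\cite[Theorem 1.1]{FT}. It includes their assertion that the relevant times,
here the $j/N$, are evenly spaced and contribute equal mass. The last sentence
extends the bound from a fixed proportion of the torus to all of it.

Taking $L^q$ norms gives \cite[Theorem 1.2]{FT}, a bound found independently
by Cen, Gao and Zhang \cite{CGZ}.

\begin{thm}\label{thm:Lq}
Let $d\ge2$ and $R\in\N$. There is a nonzero sequence $b$ supported in
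$\{-R,\dots,R\}^d$ such that
\[
    \biggl\|\sup_{0\le t\le1}\Bigl|\sum_{\xi}b_\xi\,
    e\bigl(x\cdot\xi+t|\xi|^2\bigr)\Bigr|\biggr\|_{L^q_x(\T^d)}
    \gtrsim R^{\frac{d}{d+2}}\norm{b}_{\ell^2}
    \qquad\text{for all }1\le q\le\infty.
\]
\end{thm}

We also recover the resulting necessary condition for pointwise convergence
(\cite[Corollary 1.3]{FT}, \cite[Theorem 1.1]{CGZ}). Since the $E_j$ cover the
torus, a divergent solution can be written down directly, with no maximal
principle.

\begin{cor}\label{cor:div}
If $d\ge2$ and $s<\frac{d}{d+2}$, then some $f\in H^s(\T^d)$ satisfies
\[
    \limsup_{t\to0^+}|e^{it\Delta}f(x)|=\infty
    \qquad\text{for almost every }x\in\T^d.
\]
\end{cor}

In \cite{FT}, in \cite{CGZ} and here, the frequencies lie in a coset of a
lattice whose vectors have squared length divisible by $N$. At each time $j/N$
the phase is then linear, and the solution has about $N^{d/2}$ peaks of full
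height. The difficulty is to keep the peaks belonging to different times from
clustering. In \cite{FT} this is done with norms of ideals in a number field of
degree $2\lfloor d/2\rfloor$, supplemented by a character twist when $d$ is odd.
In \cite{CGZ} it is done by counting subspaces of $\mathbb{F}_p^d$ that avoid
short vectors, with a second argument modulo $p^2$ when $d$ is odd.

Both papers take $N$ to be a prime power. We take $N=m_1^2\cdots m_d^2$, with
the $m_i$ pairwise coprime and of comparable size. We arrange the $d$
coordinates in a cycle, and modulo $m_i^2$ we place the two-dimensional example
in the coordinates $i$ and $i+1$. The peaks then form an entire axis-parallel
grid, so no separation lemma is needed. The same construction gives the fractal
version of the example; see Section \ref{sec:fractal}.

\medskip
\textbf{Background on the problem}. Carleson \cite{Car} asked for which $s$ the
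solution with data in $H^s$ converges to its data almost everywhere. On $\R^d$
the critical exponent is $\frac{d}{2(d+1)}$. This is due to Carleson and
Dahlberg--Kenig \cite{DK} for $d=1$, and to Bourgain \cite{Bou}, Du--Guth--Li
\cite{DGL} and Du--Zhang \cite{DZ} for $d\ge2$. On $\T^d$, convergence for
$s>\frac{d}{d+2}$ was proved by Moyua--Vega \cite{MV} for $d=1$, and by
Compaan--Luc\`a--Staffilani \cite{CLS} in general, using the Strichartz
estimates of Bourgain--Demeter \cite{BD}. The periodic counterexamples of
\cite{CLS,EL} reach the Euclidean exponent, which was conjectured to be the
right one \cite{EL,MYZ} until \cite{FT,CGZ} disproved this for $d\ge2$. A recent
preprint of Li--Wang--Wang \cite{LWW} announces convergence at the endpoint
$s=\frac{d}{d+2}$ for $d\ge2$. For $d=1$, see Section \ref{sec:dim1}.

\medskip
\textbf{Notation}. We write $\T^d=\R^d/\Z^d$ and $e(s)=e^{2\pi is}$, and
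$e^{it\Delta}$ multiplies $\hat f(\xi)$ by $e(t|\xi|^2)$. The standard basis of
$\Z^d$ is $\ebf_1,\dots,\ebf_d$, and congruences between vectors are read
coordinatewise. A set is \textit{$r$-separated} if its points are at mutual
distance at least $r$, and $\Nc_r(X)$ is the closed $r$-neighborhood of $X$.
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and on any
parameters shown as subscripts.

\medskip
\textbf{Acknowledgments}. The linearization of the phase described above is due
to \cite{FT} and \cite{CGZ}; the authors of \cite{FT} credit their first proof
to ChatGPT. The closest antecedent of our construction is the planar example of
\cite[Section 3.1]{CGZ}, which we recall in Section \ref{sec:two}. Both papers
also use a square modulus to accommodate the leftover coordinate in odd
dimensions. Lines in the paraboloid, when $-1$ is a square, appear earlier in
the finite field restriction theory of Mockenhaupt--Tao \cite{MT}, and shifted
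lattices of frequencies in the Euclidean examples of Luc\`a--Rogers \cite{LR}.
What is new here, as far as we know, is the cyclic gluing of $d$ planar examples
with coprime moduli. No result of these papers is used in our proofs.

\section{Proof of Theorem \ref{thm:main}}

We begin with the planar example, which serves only as motivation. The whole
proof of Theorem \ref{thm:main} is in Section \ref{sec:all}. Theorem
\ref{thm:Lq} and Corollary \ref{cor:div} are deduced in Section \ref{sec:cons}.

\subsection{Dimension two}\label{sec:two}

Let $N$ be odd, and suppose $\omega^2\equiv-1\pmod N$. Put $v=(1,\omega)$ and
choose $w\in\Z^2$ with $2w\equiv(1,0)\pmod N$. If $\xi\equiv w+nv\pmod N$, then
$|\xi|^2\equiv|w|^2+n\pmod N$. So for any $x\in N^{-1}\Z^2$, the phase
$x\cdot\xi+t|\xi|^2$ at time $t=-x\cdot v$ is the same modulo $1$ for all such
$\xi$. This gives $N$ frequencies in $[0,N)^2$ whose sum peaks at every point of
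a grid of spacing $1/N$.

If $N=m^2$, we may append further coordinates to $\xi$ without changing
$|\xi|^2$ modulo $N$, as long as they are multiples of $m$. The grid of peaks
then has spacing $m^{-2}$ in two directions and $m^{-1}$ in the others. We
correct this imbalance by using $d$ moduli, so that each direction is a fine one
for exactly two of them.

\subsection{All dimensions}\label{sec:all}

Fix distinct primes $p_1,\dots,p_d\equiv1\pmod4$, and recall that $-1$ is a
square modulo every power of such a prime. Given a real number $R\ge1$, let
$m_i$ be the largest of $1,p_i,p_i^2,\dots$ not exceeding $R^{\frac1{d+2}}$.
Reading indices modulo $d$, set
\[
    m=m_1\cdots m_d,\qquad N=m^2,\qquad Q_i=m\,m_{i-1}m_i.
\]
Then $m\asymp R^{\frac d{d+2}}$ and $R\lesssim Q_i\le R$. Since $d\ge2$, each
$Q_i$ divides $N$. Define
\[
    \Lambda=Q_1\Z\times\dots\times Q_d\Z,
    \qquad
    X=\bigl(Q_1^{-1}\Z\times\dots\times Q_d^{-1}\Z\bigr)/\Z^d.
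\]
The grid $X$ is $R^{-1}$-separated and has $Q_1\cdots Q_d\asymp R^d$ points.

Pick integers $\omega_i$ with $\omega_i^2\equiv-1\pmod{m_i^2}$. The $m_i$ are
odd and pairwise coprime, so the Chinese remainder theorem provides
$v,w\in\Z^d$ with
\begin{equation}\label{eq:crt}
    v\equiv\ebf_i+\omega_i\ebf_{i+1}
    \quad\text{and}\quad
    2w\equiv\ebf_i\pmod{m_i^2},
    \qquad i=1,\dots,d.
\end{equation}

\begin{lemma}\label{lem:cong}
For every $\ell\in\Lambda$,
\[
    |v|^2\equiv|\ell|^2\equiv v\cdot\ell\equiv2w\cdot\ell\equiv0
    \quad\text{and}\quad
    2w\cdot v\equiv1\pmod N.
\]
\end{lemma}

\begin{proof}
Every coordinate of $\ell$ is a multiple of $m$, so $N$ divides $|\ell|^2$. It
suffices to check the other claims modulo each $m_i^2$, where \eqref{eq:crt}
gives
\[
    |v|^2\equiv1+\omega_i^2\equiv0,\qquad
    2w\cdot v\equiv1,\qquad
    v\cdot\ell\equiv\ell_i+\omega_i\ell_{i+1},\qquad
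    2w\cdot\ell\equiv\ell_i.
\]
The last two expressions vanish because $m_i^2$ divides both $Q_i$ and
$Q_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take our frequencies from $S=w+\Z v+\Lambda$. By Lemma \ref{lem:cong}, for
$n\in\Z$ and $\ell\in\Lambda$,
\begin{equation}\label{eq:squares}
    |nv+\ell|^2\equiv0
    \quad\text{and}\quad
    |w+nv+\ell|^2\equiv|w|^2+n\pmod N.
\end{equation}

\textit{The frequencies.} By the first congruence, the squared distance between
two distinct points of $S$ is a positive multiple of $m^2$, so $S$ is
$m$-separated. By the second, the cosets $w+nv+\Lambda$ with $0\le n<N$ are
distinct. They exhaust $S$ because $Nv\in\Lambda$. Hence the box
$\prod_i[0,Q_i)$ contains exactly $N$ points of $S$.

Cut this box into $(2d)^d$ boxes with sides $Q_i/(2d)$, and let $B$ be one
containing at least $(2d)^{-d}N$ points of $S$. Let $\Sigma$ be a maximal
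$R^{\frac d{d+2}}$-separated subset of $S\cap B$. The balls of radius
$R^{\frac d{d+2}}\asymp m$ around the points of $\Sigma$ cover $S\cap B$, and
each contains $O(1)$ points of the $m$-separated set $S$. Thus
$|\Sigma|\asymp N$, and $\Sigma\subseteq\{0,\dots,R\}^d$.

\textit{The times.} For $y\in X$, define $t_y\in(0,1]$ by
$t_y\equiv-y\cdot v\pmod1$. Since each $Q_i$ divides $N$, the map $y\mapsto t_y$
induces a homomorphism $X\to N^{-1}\Z/\Z$. It is onto: by Lemma \ref{lem:cong},
the point $-2w/N$ lies in $X$ (take $\ell=Q_i\ebf_i$) and is sent to $1/N$.
Therefore the sets
\[
    X_j=\{y\in X:t_y=j/N\},\qquad 1\le j\le N,
\]
are the cosets of its kernel.

\textit{The lower bound.} Let $y\in X$ and $\xi=w+nv+\ell\in S$. Both
$y\cdot\ell$ and $Nt_y$ are integers, so \eqref{eq:squares} gives
\[
    y\cdot\xi+t_y|\xi|^2
    \equiv y\cdot w+t_y|w|^2+n\,(y\cdot v+t_y)
    \equiv y\cdot w+t_y|w|^2\pmod1.
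\]
This does not depend on $\xi$. Consequently
\begin{equation}\label{eq:peak}
    |u_\Sigma(y+h,t_y)|=\Bigl|\sum_{\xi\in\Sigma}e(h\cdot\xi)\Bigr|
    \qquad\text{for all }h\in\R^d.
\end{equation}
Let $C=\prod_i\bigl[-\frac1{2Q_i},\frac1{2Q_i}\bigr)$ be the cell of the grid
$X$, and let $c$ be the center of $B$. For $h\in C$ and $\xi\in B$ we have
$|h\cdot(\xi-c)|\le\sum_i\frac1{2Q_i}\cdot\frac{Q_i}{4d}=\frac18$. Hence
\[
    |u_\Sigma(y+h,t_y)|
    \ge\sum_{\xi\in\Sigma}\cos\bigl(2\pi h\cdot(\xi-c)\bigr)
    \ge\tfrac12|\Sigma|.
\]
This is \eqref{eq:main} on $E_j=X_j+C$. The $E_j$ partition $\T^d$ and are
translates of one another, so each has measure $1/N$. Finally,
$E_j\supseteq\Nc_{1/(3R)}(X_j)$ because $Q_i\le R$.
\end{proof}

\begin{rmk}
Even the two textbook facts about primes used above can be avoided. The proof
works unchanged with the Fermat numbers $p_i=2^{2^i}+1$, $1\le i\le d$, which
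are odd and pairwise coprime. One may then take $\omega_i=b_i^{\,m_i^2}$, where
$b_i=2^{2^{i-1}}$. Indeed $b_i^2\equiv-1\pmod{p_i}$, and for odd $p$ and
$k\ge1$ the binomial theorem shows that $a\equiv-1\pmod{p^k}$ implies
$a^p\equiv-1\pmod{p^{k+1}}$.
\end{rmk}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
Let $b$ be the indicator function of $\Sigma$. By Theorem \ref{thm:main}, the
maximal function is at least
$\frac12|\Sigma|\asymp R^{\frac d{d+2}}\norm{b}_{\ell^2}$ at every point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:div}]
We may assume $s\ge0$. For $k\ge1$, let $\Sigma_k$ and $N_k$ be given by Theorem
\ref{thm:main} at a scale $R_k$ to be chosen, and put
\[
    f_k(x)=\frac{4^k}{|\Sigma_k|}\,u_{\Sigma_k}(kx,0),
    \qquad
    T_k=\Bigl\{\frac{j}{k^2N_k}:1\le j\le N_k\Bigr\}\subseteq(0,k^{-2}].
\]
Since $e^{it\Delta}f_k(x)=4^k|\Sigma_k|^{-1}u_{\Sigma_k}(kx,k^2t)$, every
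$x\in\T^d$ satisfies
\begin{equation}\label{eq:blocks}
    \max_{t\in T_k}|e^{it\Delta}f_k(x)|\ge\tfrac12\,4^k
    \qquad\text{and}\qquad
    \sup_{t\in\R}|e^{it\Delta}f_k(x)|\le4^k.
\end{equation}
Also $\norm{f_k}_{H^s}\lesssim_s4^kk^sR_k^{s-\frac d{d+2}}$, so we can choose
the $R_k$ successively to ensure
\[
    \norm{f_k}_{H^s}\le2^{-k}(1+N_1+\dots+N_{k-1})^{-1}.
\]
Then $f=\sum_kf_k$ lies in $H^s$, and its tails $g_k=\sum_{l>k}f_l$ satisfy
\[
    \sum_k\sum_{t\in T_k}\norm{e^{it\Delta}g_k}_{L^1}
    \le\sum_kN_k\sum_{l>k}\norm{f_l}_{L^2}\le1.
\]
It follows that $\max_{t\in T_k}|e^{it\Delta}g_k(x)|\to0$ for almost every $x$.
By \eqref{eq:blocks}, for almost every $x$,
\[
    \max_{t\in T_k}|e^{it\Delta}f(x)|
    \ge\tfrac12\,4^k-\sum_{l<k}4^l-o(1)
    \ge\tfrac16\,4^k-o(1)\longrightarrow\infty.
\]
Only countably many times occur, so the conclusion does not depend on the
representatives chosen for the $L^2$ functions $e^{it\Delta}f$.
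\end{proof}

\section{Divergence on fractals}\label{sec:fractal}

The lower bound on the dimension of divergence sets in \cite[Theorem 1.4]{FT}
comes from a Cantor set construction, which we do not repeat. Its arithmetic
input is \cite[Proposition 3.1]{FT}, and our example gives this as well.

\begin{prop}
Let $d\ge2$, $0<\alpha\le d$ and $R\in\N$, and write
$\gamma=\frac{d(d+2-\alpha)}{2(d+2)}$. One can find
\begin{itemize}
    \item an $R^{\frac\alpha{d+2}}$-separated set
    $\Sigma\subseteq\{0,\dots,R\}^d$ with $|\Sigma|\asymp R^{2\gamma}$,
    \item an $R^{-\alpha/d}$-separated set $X\subseteq\T^d$ with
    $|X|\asymp R^\alpha$, partitioned into $N\asymp R^{\frac{2\alpha}{d+2}}$
    translates $X_1,\dots,X_N$ of a single set,
\end{itemize}
such that $|u_\Sigma(x,j/N)|\ge\frac12|\Sigma|\asymp R^\gamma|\Sigma|^{1/2}$ for
$1\le j\le N$ and all $x\in\Nc_{1/(8\sqrt d\,R)}(X_j)$.
\end{prop}

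\begin{proof}
Construct $S$, $X$ and the $X_j$ as in Section \ref{sec:all}, with
$R^{\alpha/d}$ in place of $R$. Now $m\asymp R^{\frac\alpha{d+2}}$ and
$R^{\alpha/d}\lesssim Q_i\le R^{\alpha/d}\le R$, which gives the claims about
$X$ and $N$. The set $S$ is $m$-separated and is a union of $N$ cosets of
$\Lambda$, so
\[
    |S\cap[0,R]^d|\asymp\frac{NR^d}{Q_1\cdots Q_d}\asymp R^{2\gamma}.
\]
As before, a maximal $R^{\frac\alpha{d+2}}$-separated subset $\Sigma$ of
$S\cap[0,R]^d$ has comparable size. The identity \eqref{eq:peak} holds for every
finite subset of $S$. It gives the lower bound, because
$|h\cdot\xi|\le\frac18$ when $|h|\le1/(8\sqrt d\,R)$ and $\xi\in\Sigma$.
\end{proof}

\section{The case of dimension 1}\label{sec:dim1}

We used the hypothesis $d\ge2$ only to know that consecutive indices modulo $d$
are distinct. This is what makes $Q_i$ divide $N$, and what makes $\ebf_i$
orthogonal to $\ebf_{i+1}$ in Lemma \ref{lem:cong}. On the line there is no
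substitute for that lemma, since $2wv\equiv1\pmod N$ makes $v$ a unit, and then
$v^2\equiv0\pmod N$ forces $N=1$.

The theorem itself fails for $d=1$. Demeter \cite[Theorem 1.1]{Dem} has recently
shown that if $\norm{b}_{\ell^2}=1$ and $R^{9/28}\le\lambda\le R^{1/2}$, then
for every $\epsilon>0$,
\[
    \biggl|\Bigl\{x\in\T:\sup_{t}\Bigl|\sum_{n=1}^Rb_n\,e(nx+n^2t)\Bigr|
    \ge\lambda\Bigr\}\biggr|\lesssim_\epsilon R^{1+\epsilon}\lambda^{-4}.
\]
As he points out, the level set at height $\lambda\asymp R^{1/3}$ therefore has
measure tending to zero.

\section{AI Disclosure}

The construction in Section \ref{sec:all} was found, and this note was written,
by the AI system Claude.

\end{document}
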